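\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{intuition}{Intuition \& Sketch}

\newcommand{\Obj}{\mathcal{O}}
\newcommand{\J}{\bar{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\softmax}{softmax}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Bin}{Bin}

\title{The exact convergence regime of CHANI\\ and its Spiking Neuron Convergence Conjecture}
\author{Claude}
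\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CHANI is a layered network of Hawkes neurons trained by local expert aggregation. Its weights are known to converge when the presentation time $T$ satisfies $T\gg NM^{L-1}$, where $L$ is the depth and $M,N$ count the training objects. For the same algorithm, we replace this condition by $T\to\infty$, and we show that the resulting regime cannot be enlarged. We then study the Spiking Neuron Convergence Conjecture in full: whenever some output weights classify correctly, a local rule should find such weights. We prove that this is false for every rule in which an output neuron is only told whether the object is in its class. With one more bit of feedback it is true, for arbitrary input laws, with a fixed presentation time, polynomially many objects and a nearly optimal final margin. The shortest presentation time that suffices for learning tasks of margin $\Gamma$ is $\Gamma^{-1/2}$, up to a logarithmic factor. Finally, with logarithmic depth and some noise in the input layer, the network learns every task that a layered network can implement.
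\end{abstract}

\section{Introduction}

The perceptron convergence theorem has a single hypothesis: a solution exists \citep{rosenblatt}. \citet{lnm} asked whether spiking neurons with local plasticity enjoy the same guarantee, a statement known as the Spiking Neuron Convergence Conjecture. \citet{chani} proved a version of it for CHANI, a network of discrete-time Hawkes neurons. Its $L$ hidden layers each learn feature correlations from $M$ objects, its output layer learns the classes from $N$ objects, and every object is shown for $T$ steps.

Their main theorem has three restrictions. First, it requires $T/(NM^{L-1})\to\infty$, so that a single object is shown for longer than there are objects. Second, it assumes \emph{binary correlations}: all selected feature sets have the same strength and occur in the same number of object natures. Third, it covers only tasks in which each output neuron can stay completely silent outside its class, although the network decides by comparing spike counts. We remove the first restriction for their algorithm. We remove the other two by changing the gain of the output neurons, and we prove that a change is unavoidable.
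\medskip

\noindent\textbf{Contributions.}\\
$\bullet$ Theorem~\ref{th:regime} shows that the unchanged algorithm converges as soon as $N\to\infty$, $T\to\infty$ and $\sqrt N e^{-\kappa\sqrt M}\to0$, with $\kappa$ explicit. On a seven-input example these conditions are also necessary. When $M=N$, the requirement $T\gg N^L$ thus becomes $T\to\infty$. Moreover, the binary correlations hypothesis disappears if the positive part of the output gain is deleted.\\
$\bullet$ Theorem~\ref{th:sncc} proves the conjecture for the output layer, with no hypothesis on the input laws or on the hidden layers. The aggregation algorithm is unchanged, and the gain is modulated by one error bit. The theorem extends to the whole network, provided that it may be larger than the network implementing the task.\\
$\bullet$ Section~\ref{sec:limits} shows what cannot be improved. The extra bit is necessary (Proposition~\ref{prop:isolated}). The presentation time must grow as the margin shrinks, and we find its order up to a logarithm (Theorem~\ref{th:time}). Hidden layers trained without labels cannot compete with all hidden weights of the same architecture (Proposition~\ref{prop:blind}).
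\medskip

\noindent\textbf{Related work.} The closest work is \citet{chani}, from which we take the model, the limit network and the notion of strong feasibility. Its predecessor \citep{han} has no hidden layer. It introduces the margin used below, under the name of safety discrepancy, and compares it with an \emph{average} performance of the network. Correct classification of every object is obtained there by assuming that the limit weights achieve it. These ideas have been carried to continuous time \citep{decision} and to chemical reaction networks \citep{crn}; in the latter, the output units again learn independently of one another. Guarantees for other local rules are given by \citet{lynch}, \citet{dabagia} and \citet{dexheimer}. The original conjecture concerns spike-timing-dependent plasticity, for which no guarantee as strong as the perceptron's holds \citep{lnm}. We make no claim about that rule.

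Several of our tools come from learning theory. Multiplicative updates triggered by errors go back to \citet{littlestone}, and learning a disjunction by penalties alone is the elimination method of \citet{valiant}. \citet{noisy} obtain unbiased gradients of nonlinear losses from a random number of noisy copies of each example, and show that one copy does not suffice in general. Our time steps play the role of these copies. We use a fixed number of them, and observe that a majority vote between two spike trains is exactly the derivative of a convex loss. The passage to the last iterate is the argument of \citet{shamir}. Chebyshev polynomials and moment matching are standard tools for bounds of order $\Gamma^{-1/2}$. It is also known that separability by the largest score is weaker than one-versus-rest separability \citep[see][]{bandit}. Proposition~\ref{prop:isolated} is a different statement: it excludes all one-versus-rest \emph{training procedures}, even when the decision is made by the largest score.

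\section{Presentation of the network learning algorithm}

We write $\brac{x_e}_{e\in E}$ for the mean of a finite family, and $\mathcal P_E$ for the probability vectors on $E$. A neuron runs EWA (Exponentially Weighted Average) with rate $\eta$ and gains $g_1,g_2,\dots$ when its weights after $m$ objects are $w_{m+1}=\softmax(\eta(g_1+\dots+g_m))$.

\subsection{The objects and the input layer}

The finite set $\Obj$ of object natures is partitioned into nonempty classes $k\in K$, with $|K|\ge2$. The class of $o$ is $k(o)$. Each nature has an arbitrary law $\mu_o$ on $\{0,1\}^I$, where $I$ is the finite set of input neurons. For $S\subset I$, let $\rho_o(S)$ be the probability under $\mu_o$ that all neurons of $S$ spike, and let $\rho(S)=\brac{\rho_o(S)}_{o\in\Obj}$.

A presentation of $o$ consists of $T$ independent \emph{volleys}. In a volley, the input spikes are drawn from $\mu_o$ and propagate through the layers. Given one layer, the neurons of the next spike independently. We write $X^j_{m,t}$ for the spike of neuron $j$ in volley $t$ of object $m$. This is the Hawkes dynamics of \citet{chani}, with each layer read at its own delay. As in their proofs, the initial propagation delay is not counted, so the $T$ steps have the same law.

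\subsection{The hidden layers}

Put $\hat J_0=I$ and $S_i=\{i\}$. The set $J_l$ of candidates at depth $l$ contains one neuron $j$ for each pair $\{j_1,j_2\}\subset\hat J_{l-1}$ with $S_{j_1}\cap S_{j_2}=\emptyset$. We call $j_1,j_2$ the parents of $j$ and set $S_j=S_{j_1}\cup S_{j_2}$.\footnote{One may instead keep, by a fixed rule, a single pair for each set $S_j$. Theorem~\ref{th:regime} and its proof are unaffected.} Neuron $j$ has weights $w^j\in\mathcal P_{\hat J_{l-1}}$ and spikes with probability $(w^j\cdot X^{\hat J_{l-1}}-\frac12)_+$. It is trained on $M$ objects by EWA with
\[
g_m^{j'\to j}=\brac{X^{j_1}_{m,t}X^{j_2}_{m,t}X^{j'}_{m,t}}_{t\le T},\qquad
\eta=\frac{\lambda_l}{\sqrt M},\qquad \lambda_l=\sqrt{8\ln|\hat J_{l-1}|}.
\]
Its weights are then frozen and each nature is shown once. The selected layer $\hat J_l$ consists of the candidates whose empirical rate reaches a threshold $s_l>0$ on at least one nature. We never modify this part of the algorithm.

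\subsection{The output layer and its local rules}

The output neuron $k$ has weights $w^k\in\mathcal P_{\hat J_L}$ and spikes with probability $w^k\cdot X^{\hat J_L}$. It is trained by EWA on $N$ objects, of natures $o_1,\dots,o_N$. We consider two kinds of gains.
\medskip

\noindent\textbf{Label gains.} For fixed coefficients $\chi_k:\Obj\to\R$,
\[
g_m^{j\to k}=\chi_k(o_m)\,\brac{X^j_{m,t}}_{t\le T},\qquad \eta=\frac1{|\Obj|}\sqrt{\frac{2\ln|\hat J_L|}{N}}.
\]
The algorithm of \citet{chani}, called CHANI EWA, uses the \emph{original coefficients}: $\chi_k(o)=|\Obj|/|k|$ if $o\in k$, and $\chi_k(o)=-|\Obj|/((|K|-1)|k(o)|)$ otherwise. We also use the \emph{depression coefficients} $\chi_k(o)=-\one_{o\notin k}$.
\medskip

\noindent\textbf{Duel gains.} Fix an integer $d\ge0$ with $T\ge2d+2$, and a \emph{modulator} $h:\{0,\dots,2d+1\}\to\R$. For object $m$, draw a rival $r_m$ uniformly in $K\setminus\{k(o_m)\}$. Each of the first $2d+1$ volleys awards a point to one of the neurons $k(o_m)$ and $r_m$. The point goes to the one that spiked if exactly one did, and is decided by a fair coin otherwise. Let $V_m$ be the score of $k(o_m)$. Then
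\[
g_m^{j\to k}=\big(\one_{k=k(o_m)}-\one_{k=r_m}\big)\,h(V_m)\,X^j_{m,T},\qquad \eta=N^{-1/2}.
\]
Our main choice is the \emph{majority modulator} $h(v)=\one_{v\le d}$.

\begin{tcolorbox}[breakable]
\begin{intuition}[One more bit]
With the majority modulator, nothing changes unless the correct neuron loses its duel. If it loses, its synapses that are active at the last step are strengthened, and those of the rival are weakened. A neuron therefore uses its presynaptic spikes, the bit ``the object is in my class'', and one further bit, ``I took part in a duel that ended wrongly''. It never sees the weights of another neuron.
\end{intuition}
\end{tcolorbox}

\subsection{Measure of the network performance}

For frozen hidden layers, let $x_o\in[0,1]^{\hat J_L}$ be the vector of firing rates of the last layer under nature $o$. The \emph{margin} of output weights $q\in(\mathcal P_{\hat J_L})^K$, and the best margin, are
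\[
\mar(q)=\min_{o\in\Obj}\ \min_{k\ne k(o)}\ (q^{k(o)}-q^{k})\cdot x_o,\qquad \Gamma=\max_q\mar(q).
\]
We say that $q$ \emph{separates} if $\mar(q)>0$. By Hoeffding's inequality, the correct neuron then has the largest count over $T'$ test volleys with probability at least $1-(|K|-1)e^{-T'\mar(q)^2/2}$. The conjecture asks that the final weights $w^K_{N+1}$ separate whenever $\Gamma>0$.

\section{Main theoretical results}

The constants $C,c>0$ may depend on the task and on the fixed parameters of the network, but never on $M,N,T,d$ or $u$.

\subsection{Main theorems}

In the \emph{limit network}, each hidden neuron has weights $\bar w^j$ equal to $\frac12$ on each parent. It spikes with probability $\frac12$ if both parents spike, and is silent otherwise. At depth $l$ its rate is therefore $\gamma_l\rho_o(S_j)$, where $\gamma_l=2^{1-2^l}$. Put $\J_0=I$, and let $\J_l$ be the set of candidates built from $\J_{l-1}$ such that $\gamma_l\max_o\rho_o(S_j)>s_l$. Denoting the spikes of the limit network by $\bar X$, define
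\[
\delta_{j,j'}=\brac{\Pb_o(\bar X^{j_1}=\bar X^{j_2}=1,\ \bar X^{j'}=0)}_{o\in\Obj},\qquad
\kappa=\min\ \sqrt{8\ln|\J_{l-1}|}\ \delta_{j,j'},
\]
where the minimum is over $1\le l\le L$, $j\in\J_l$ and $j'\in\J_{l-1}\setminus\{j_1,j_2\}$. The assumptions of Section~\ref{sec:frame} give $\kappa>0$. For label gains, let $\bar w^k$ be uniform on the neurons $j\in\J_L$ that maximize
\[
D^{j\to k}=\brac{\chi_k(o)\rho_o(S_j)}_{o\in\Obj}.
\]
With the original coefficients, $D^{j\to k}$ is the feature discrepancy of \citet{chani}, and $\bar w$ is their limit.

Let $\Obj^j=\{o:\rho_o(S_j)>0\}$. A family $q\in(\mathcal P_{\J_L})^K$ is \emph{strongly feasible} if, in the limit network with output weights $q$, neuron $k$ has a positive rate exactly on class $k$. \emph{Binary correlations} means that the positive values $\rho_o(S_j)$, $j\in\J_L$, are all equal, and that the sets $\Obj^j$ all have the same size.

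\begin{theorem}[Exact regime]\label{th:regime}
Let $L\ge1$, use label gains, and suppose Assumptions~\ref{as:bal}--\ref{as:sparse}.

\noindent(i) For all $M\ge C$ and $u\in(0,1]$, with probability at least $1-Ce^{-cTu^2}$, we have $\hat J_l=\J_l$ for all $l$ and, for all selected hidden neurons $j$ and all $k\in K$,
\[
\norm{w^j_{M+1}-\bar w^j}_1\le Ce^{-\kappa\sqrt M},\qquad
\norm{w^k_{N+1}-\bar w^k}_1\le C\big(u+\sqrt Ne^{-\kappa\sqrt M}+e^{-c\sqrt N}\big).
\]
Hence $(\hat J,w)\to(\J,\bar w)$ in probability whenever
\begin{equation}\label{eq:regime}
N\to\infty,\qquad T\to\infty,\qquad \sqrt N\,e^{-\kappa\sqrt M}\to0 .
\end{equation}
Along a sequence indexed by $N$ that also satisfies $T/\ln N\to\infty$, the convergence is almost sure.

\noindent(ii) The condition $T\to\infty$ is necessary on every instance. There is an instance of CHANI EWA, with binary correlations and a strongly feasible family, on which convergence in probability holds if and only if \eqref{eq:regime} does.

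\noindent(iii) With the depression coefficients, the following are equivalent:
\begin{itemize}\setlength\itemsep{0pt}
\item the limit family $\bar w^K$ is strongly feasible;
\item some family is strongly feasible;
\item each class is a union of sets $\Obj^j$ with $j\in\J_L$.
\end{itemize}
With the original coefficients, this equivalence holds under binary correlations and can fail without them.
\end{theorem}

The equivalence under binary correlations is due to \citet{chani}. Together with (i), it gives their main theorem in the regime \eqref{eq:regime}.

We need two definitions for the second theorem. A task has \emph{degree at most $p$} if there are polynomials $P_k$ on $\{0,1\}^I$, of degree at most $p$, such that $\E_{\mu_o}P_{k(o)}>\E_{\mu_o}P_k$ whenever $k\ne k(o)$. Consider any layered network whose output in a volley depends only on the input of that volley and on internal noise. Its depth, widths, weights and nonlinearities are arbitrary. If its output rates solve a task, that task has degree at most $|I|$: take for $P_k$ the firing probability of $k$ given the input.

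The \emph{padded} input layer is obtained by keeping each input spike independently with probability $\frac12$, and by adding $2^L+1$ independent neurons that ignore the object. One of them has rate $\frac14$ and the others have rate $\frac12$.

\begin{theorem}[Convergence conjecture]\label{th:sncc}
Use duel gains with the majority modulator, under Assumption~\ref{as:shuffle}. Let $N\ge2$ and $Q=|\Obj|(|K|-1)$.

\noindent(i) Let $L\ge0$, and let the input laws and the frozen hidden layers be arbitrary. Put
\[
\varepsilon_N=\frac{|K|\ln|\hat J_L|+b\,(1+\frac12\ln N)}{\sqrt N},
\]
with $b$ the block length of Assumption~\ref{as:shuffle}. If $\Gamma>0$ and $d\ge\Gamma^{-2}\ln(2Q)$, then
\[
\Pb(w^K_{N+1}\text{ does not separate})\le 8Q\sqrt{d+1}\ \varepsilon_N .
\]
Moreover, for such a fixed $d$, $\ \Pb\big(\mar(w^K_{N+1})>\sqrt{\Gamma^2-\ln(2Q)/d}\,\big)\to1$ as $N\to\infty$.

\noindent(ii) Let $L\ge1$, and train the hidden layers under Assumptions~\ref{as:bal} and~\ref{as:corr}. If some weights on $\J_L$ separate in the limit network, then for all $M,d\ge C$,
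\begin{equation}\label{eq:whole}
\Pb(w^K_{N+1}\text{ does not separate})\le Ce^{-cT}+C\sqrt d\ \frac{\ln N}{\sqrt N}.
\end{equation}

\noindent(iii) Let $L\ge1$, and train the hidden layers on the padded input layer, with $s_l=1/T$, under Assumption~\ref{as:bal} alone. Then \eqref{eq:whole} holds for all $M,d\ge C$ on every task of degree at most $2^L$. In particular, if $2^L\ge|I|$, the network learns every task that a layered network can implement.
\end{theorem}

Part (i) concerns the last iterate and the worst object. It needs neither $T\to\infty$ nor a common structure of the classes. Parts (ii) and (iii) need no sparsity, and $M$ does not have to grow with $N$.

\subsection{Framework}\label{sec:frame}

The first three assumptions are those of \citet{chani}, except that the second is only required for pairs.

\begin{assumption}[Balanced]\label{as:bal}
Each hidden round, and the output round when label gains are used, shows all natures equally often, in an order independent of the spikes.
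\end{assumption}

\begin{assumption}[Decreasing correlation]\label{as:corr}
If $|S|=2$, $\rho(S)>0$ and $i\notin S$, then $\rho(S\cup\{i\})<\rho(S)$.
\end{assumption}

\begin{assumption}[Sparse features]\label{as:sparse}
The set $\J_L$ is nonempty. For every $o$ and $0\le l\le L$, at most half of the neurons $j\in\J_l$ have $\rho_o(S_j)>0$. Every candidate built from $\J_{l-1}$ that is not in $\J_l$ satisfies $\gamma_l\max_o\rho_o(S_j)<s_l$.
\end{assumption}

\begin{assumption}[Shuffled]\label{as:shuffle}
With duel gains, the natures arrive in independent blocks of a fixed length $b$ dividing $N$, drawn independently of the past. In each block, every nature has expected frequency $1/|\Obj|$.
\end{assumption}

The last assumption covers independent uniform draws ($b=1$) and epochs in any prescribed order ($b=|\Obj|$).

\subsection{Hidden layers limit behavior}

Without sparsity, spurious neurons may be selected. They do not prevent the useful ones from being learned. Below, a hidden neuron is identified with the binary tree of its ancestors.

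\begin{proposition}\label{prop:hidden}
Suppose Assumptions~\ref{as:bal} and~\ref{as:corr}. Let $\mathcal A$ be a deterministic set of hidden neurons that contains the hidden parents of its members. Suppose that, for some $\sigma>0$, each $j\in\mathcal A$ of depth $l$ satisfies $\gamma_l\max_o\rho_o(S_j)\ge s_l+\sigma$. Then for $M\ge C$, with probability at least $1-Ce^{-cT}$, every $j\in\mathcal A$ is selected and $\norm{w^j_{M+1}-\bar w^j}_1\le Ce^{-c\sqrt M}$. The constants depend on the thresholds only through $\sigma$.
\end{proposition}

\begin{tcolorbox}[breakable]
\begin{intuition}[Why the depth does not affect the regime]
A Lipschitz bound on the softmax multiplies the error of one layer by $\sqrt M$ in the next, which leads to the factor $M^{L-1}$. But the two parents of a neuron receive the same gain on every sample path, so noise never separates their weights. It only perturbs the exponent of the other weights, which are already exponentially small.
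\end{intuition}
\end{tcolorbox}

\subsection{Output layer behavior}

For a modulator $h$ and $z\in[-1,1]$, put
\[
B_h(z)=\E\,h\big(\Bin(2d+1,\tfrac{1+z}2)\big),\qquad \phi_h(z)=\int_z^1B_h(s)\,ds .
\]
We call $h$ \emph{admissible} if $\phi_h$ is convex and nonincreasing. Then $\phi_h\ge0$.

\begin{proposition}\label{prop:duel}
Fix arbitrary hidden layers and an admissible modulator with $H=\max|h|$, and suppose Assumption~\ref{as:shuffle}. If $\theta\in[-1,1]$ satisfies $\phi_h(\theta)>Q\phi_h(\Gamma)$, then
\[
\Pb\big(\mar(w^K_{N+1})\le\theta\big)\le\frac{Q}{\phi_h(\theta)-Q\phi_h(\Gamma)}\cdot\frac{|K|\ln|\hat J_L|+bH^2(1+\frac12\ln N)}{\sqrt N}.
\]
\end{proposition}

\begin{tcolorbox}[breakable]
\begin{intuition}[Spike noise creates the margin]
Because of the coins, the law of a duel depends only on the difference $z$ between two firing rates. The expected gain is therefore minus the gradient of the loss $\phi_h(z)$, evaluated at the true rates, however short the presentation is. For the majority modulator this loss has a Gaussian tail, so its sum over the objects is governed by the smallest margin.
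\end{intuition}
\end{tcolorbox}

\section{Additional results: the limits of the conjecture}\label{sec:limits}

\subsection{Feedback}

Call an output rule \emph{isolated} if $w^k_{N+1}$ is a function of $k$, of the presynaptic spikes, of the bits $(\one_{o_m\in k})_{m\le N}$, and of a random seed independent of the task. The seed may be shared between neurons. It can generate the spikes of $k$ itself, so these may be used too. When the classes have equal sizes, the original gains define an isolated rule for every aggregation algorithm.

\begin{proposition}\label{prop:isolated}
For every $L\ge0$, there are eight natures, thresholds satisfying Assumptions~\ref{as:corr} and~\ref{as:sparse}, and four tasks with four classes of size two, with the following properties. Each task is separated by some output weights in the limit network. Yet for every isolated rule, all $M,N,T$, and every order of presentation independent of the task, the final weights fail to separate one of the tasks with probability at least $\frac14$.
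\end{proposition}

\subsection{Presentation time}

\begin{theorem}\label{th:time}
(i) Let $\Gamma_0\in(0,1)$ and $d=\lceil\Gamma_0^{-1/2}\log_2(5Q/\Gamma_0)\rceil$. There is an admissible modulator, depending only on $\Gamma_0$ and $Q$, such that duel gains with $T=2d+2$ satisfy $\Pb(w^K_{N+1}\text{ separates})\to1$ as $N\to\infty$, under Assumption~\ref{as:shuffle}, whenever $\Gamma\ge\Gamma_0$.

\noindent(ii) For every $T$, there are two problems with $L=0$, $|K|=2$, $|\Obj|=2(T+1)$ and $\Gamma\ge1/(10(T+1)^2)$, with the following property. If the natures are drawn independently and uniformly, then for every $N$, every procedure that observes only spikes and classes fails to separate one of the two with probability at least $\frac12$.
\end{theorem}

So no universal presentation time exists, and the exponent $\frac12$ is optimal among all procedures, local or not. The modulator in (i) takes real values, and we do not claim a polynomial bound on $N$ for it.

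\subsection{Hidden layers}

Theorem~\ref{th:sncc}(iii) lets the learning network be larger than the one that implements the task. Some enlargement is necessary for every hidden rule that ignores the classes, as the rule of CHANI does.

\begin{proposition}\label{prop:blind}
For $p\ge2$, let $L=1$, $|I|=3p+1$ and $n=\binom{|I|}2$. There are $p^3$ natures such that each of the $2^{p^3}-2$ two-class tasks is separated by some choice of weights for the $n$ hidden neurons and the two output neurons. If the hidden layer is trained independently of the task, then for every output rule and all $M,N,T$, the probability of separation, averaged over the tasks, is at most $(p^3+1)^n/(2^{p^3}-2)$. This bound tends to $0$ as $p\to\infty$.
\end{proposition}

\section*{Conclusion}

The convergence regime of CHANI EWA is \eqref{eq:regime}, at every depth. For the output layer, the convergence conjecture is false with class feedback alone and true with one more bit. For the whole network it is true after padding and deepening. In a fixed architecture whose hidden layer ignores the classes, it is false.

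Three questions remain. Theorem~\ref{th:time} leaves a logarithmic gap. The network of Theorem~\ref{th:sncc}(iii) can be exponentially large when $2^L\ge|I|$, and we do not know what hidden rules with class feedback can achieve in a small network. Finally, our rules are not spike-timing-dependent, and their practical performance has not been tested.

\appendix

\section{Notations}

\begin{center}
\begin{tabular}{ll}
\toprule
$M,\ N,\ T$ & objects per hidden round, objects in the output round, volleys per object\\
$J_l,\ \hat J_l,\ \J_l$ & candidate, selected and limit neurons of depth $l$\\
$S_j,\ j_1,\ j_2$ & feature set and parents of neuron $j$\\
$\gamma_l\rho_o(S_j),\ x^j_o$ & rate of $j$ in the limit network and in the trained network\\
$\Gamma,\ Q$ & best margin, number of pairs (nature, rival class)\\
$2d+1,\ h,\ b$ & length of a duel, modulator, length of a block\\
\bottomrule
\end{tabular}
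\end{center}

The proofs go from the most general statements to the most specific ones. We repeatedly use Hoeffding's inequality: a sum of $n$ independent variables, each with range of length at most $a$, deviates from its mean by more than $y$ with probability at most $2e^{-2y^2/(na^2)}$.

\section{Proofs for the duel gains}

\subsection{Proof of Proposition~\ref{prop:duel}}

Write $\phi=\phi_h$ and $w_m=w^K_m$, and define the convex functions
\[
f_o(q)=\big\langle\phi\big((q^{k(o)}-q^{k})\cdot x_o\big)\big\rangle_{k\ne k(o)},\qquad F(q)=\brac{f_o(q)}_{o\in\Obj}.
\]

\noindent\textbf{Expected gain.} Condition on the past, on the natures of the current block and on $r_m=r$. Let $o=o_m$ and $z=(w_m^{k(o)}-w_m^r)\cdot x_o$. In one volley, $k(o)$ wins the point with probability $\frac12+\frac12\E[X^{k(o)}-X^r]=\frac{1+z}2$. The volleys are independent, and the last one is not part of the duel. Hence
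\[
\E\big[h(V_m)X^{\hat J_L}_{m,T}\big]=B_h(z)\,x_o=-\phi'(z)\,x_o .
\]
Averaging over $r$, the conditional expectation of $(g^k_m)_{k\in K}$ is $-\nabla f_{o_m}(w_m)$.
\medskip

\noindent\textbf{One update.} Let $\mathcal K(q,w)=\sum_k\KL(q^k\Vert w^k)$. The entries of each $g^k_m$ lie in an interval of length $H$. By Hoeffding's lemma,
\[
\KL(q^k\Vert w^k_{m+1})-\KL(q^k\Vert w^k_m)=\ln\sum_jw_m^{j\to k}e^{\eta g_m^{j\to k}}-\eta\,q^k\cdot g_m^k\le\eta\,(w^k_m-q^k)\cdot g^k_m+\frac{\eta^2H^2}8 .
\]
At most two neurons are updated. By convexity of $f_{o_m}$, for every $q$ determined by the past,
\begin{equation}\label{eq:step}
\E\big[f_{o_m}(w_m)-f_{o_m}(q)\big]\le\frac{\E\,\mathcal K(q,w_m)-\E\,\mathcal K(q,w_{m+1})}{\eta}+\frac{\eta H^2}4 .
\end{equation}
Along the path $w^k(\tau)\propto w^k_me^{\tau g^k_m}$, $0\le\tau\le\eta$, the derivative of $w^k(\tau)\cdot x_o$ is the covariance of $x_o$ and $g^k_m$ under $w^k(\tau)$. Its absolute value is at most $H/4$. Since $\phi$ is $H$-Lipschitz, one update changes each $f_o$ by at most $\eta H^2/2$.
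\medskip

\noindent\textbf{Blocks.} For the analysis, run one extra block with the same $\eta$. Let $R=N/b+1$, and let $v_e$ be the weights at the start of block $e$, so that $v_R=w_{N+1}$. In \eqref{eq:step}, replacing $w_m$ on the left by the weights at the start of its block costs at most $(b-1)\eta H^2/2$. Put $\beta=\eta bH^2/2$. Summing and using Assumption~\ref{as:shuffle}, we get for every $q$ determined before block $s$
\begin{equation}\label{eq:blocks}
\sum_{e=s}^R\E\big[F(v_e)-F(q)\big]\le\frac{\E\,\mathcal K(q,v_s)}{\eta b}+(R-s+1)\beta .
\end{equation}

\noindent\textbf{Last iterate.} We follow \citet{shamir}. Let $a_e=\E F(v_e)$, and let $A_s$ be the mean of $a_s,\dots,a_R$. Take $s=1$ and $q$ a minimizer of $F$ in \eqref{eq:blocks}. Since $v_1$ is uniform,
\[
A_1\le\min F+\frac{|K|\ln|\hat J_L|}{\eta N}+\beta .
\]
Taking $q=v_s$ gives $A_s\le a_s+\beta$. Therefore $(R-s)A_{s+1}=(R-s+1)A_s-a_s\le(R-s)A_s+\beta$ for $s<R$. It follows that $a_R=A_R\le A_1+\beta(1+\ln N)$, and so
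\begin{equation}\label{eq:last}
\E F(w_{N+1})-\min F\le\frac{|K|\ln|\hat J_L|+bH^2(1+\frac12\ln N)}{\sqrt N}.
\end{equation}

\noindent\textbf{Margin.} As $\phi$ is nonnegative and nonincreasing, $F(q)\le\phi(\mar(q))\le QF(q)$. Thus $\min F\le\phi(\Gamma)$, and $\mar(q)\le\theta$ implies $F(q)-\min F\ge\phi(\theta)/Q-\phi(\Gamma)$. Markov's inequality and \eqref{eq:last} conclude the proof. \qed

\subsection{Proof of Theorem~\ref{th:sncc}(i)}

For the majority modulator, $B_h(z)$ is the probability that the median of $2d+1$ independent uniform variables on $[-1,1]$ exceeds $z$. This median has density $(1-s^2)^d/Z_d$, where $Z_d=\int_{-1}^1(1-s^2)^dds$. So $h$ is admissible, $H=1$, and
\[
\phi_h(z)=\frac1{Z_d}\int_0^{1-z}y\,\big(1-(z+y)^2\big)^d\,dy .
\]
From $Z_0=2$ and $Z_d/Z_{d-1}=\frac{2d}{2d+1}\le\sqrt{d/(d+1)}$, we get $Z_d\le2/\sqrt{d+1}$. Hence
\[
\phi_h(0)=\frac1{2(d+1)Z_d}\ge\frac1{4\sqrt{d+1}} .
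\]
Let $0\le\theta<\Gamma$ and $0\le y\le1-\Gamma$. Put $A=1-(\theta+y)^2\in[0,1]$ and $\Delta=(\Gamma+y)^2-(\theta+y)^2\ge\Gamma^2-\theta^2$. Then $1-(\Gamma+y)^2=A-\Delta\le Ae^{-\Delta}$, so
\[
\phi_h(\Gamma)\le e^{-d(\Gamma^2-\theta^2)}\phi_h(\theta).
\]
If $d(\Gamma^2-\theta^2)\ge\ln(2Q)$, then $Q\phi_h(\Gamma)\le\phi_h(\theta)/2$, and $\phi_h(\theta)>0$ because $\theta<1$. Proposition~\ref{prop:duel} gives $\Pb(\mar(w^K_{N+1})\le\theta)\le2Q\varepsilon_N/\phi_h(\theta)$. Take $\theta=0$, and then $\theta=\sqrt{\Gamma^2-\ln(2Q)/d}$. \qed

\section{Proofs involving the hidden layers}

All layers have size bounded in terms of $|I|$ and $L$, so union bounds over neurons only affect the constants. We write $w^j$ for $w^j_{M+1}$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:couple}
Suppose that $\norm{w^j-\bar w^j}_1\le\epsilon$ for all $j$ in a set of frozen hidden neurons that contains the hidden parents of its members. Then a volley can be coupled with one of the limit network so that $\Pb_o(X^j\ne\bar X^j)\le L\epsilon$ for all these $j$.
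\end{lemma}

\begin{proof}
Use the same inputs in both networks, and generate $X^j$ and $\bar X^j$ from the same uniform variable. The positive part is $1$-Lipschitz, so
\[
\Pb_o(X^j\ne\bar X^j)\le\norm{w^j-\bar w^j}_1+\tfrac12\Pb_o(X^{j_1}\ne\bar X^{j_1})+\tfrac12\Pb_o(X^{j_2}\ne\bar X^{j_2}).
\]
By induction, the bound at depth $l$ is $l\epsilon$.
\end{proof}

\begin{lemma}\label{lem:layer}
Suppose Assumption~\ref{as:bal}, and condition on everything before round $l$. For $j\in J_l$ and $j'\in\hat J_{l-1}$, let $\hat\delta_{j,j'}=\brac{\Pb_o(X^{j_1}=X^{j_2}=1,\ X^{j'}=0)}_{o\in\Obj}$. Then $w^{j_1\to j}=w^{j_2\to j}$. For $u\in(0,1]$, with probability at least $1-Ce^{-2Tu^2}$, all $j,j'$ satisfy
\begin{gather}
\Big|\ln\frac{w^{j_1\to j}}{w^{j'\to j}}-\lambda_l\sqrt M\,\hat\delta_{j,j'}\Big|\le\lambda_lu,\label{eq:ratio}\\
\norm{w^j-\bar w^j}_1\le C\sum_{j'\notin\{j_1,j_2\}}e^{-\lambda_l\sqrt M\hat\delta_{j,j'}}.\label{eq:l1}
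\end{gather}
Moreover, for $j'\notin\{j_1,j_2\}$,
\begin{equation}\label{eq:gap}
\hat\delta_{j,j'}=\rho(S_j)-\rho(S_j\cup\{j'\})\ \text{ if }l=1,\qquad
\hat\delta_{j,j'}\ge\tfrac12\brac{\Pb_o(X^{j_1}=X^{j_2}=1)}_{o\in\Obj}\ \text{ if }l\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Spikes are $0$ or $1$, so both parents have gain $\brac{X^{j_1}_{m,t}X^{j_2}_{m,t}}_{t\le T}$ and hence equal weights. Furthermore,
\[
\ln\frac{w^{j_1\to j}}{w^{j'\to j}}=\frac{\lambda_l}{\sqrt M}\cdot\frac1T\sum_{m\le M}\sum_{t\le T}X^{j_1}_{m,t}X^{j_2}_{m,t}(1-X^{j'}_{m,t}).
\]
Given the order of presentation, the $MT$ summands are independent, and their sum has mean $MT\hat\delta_{j,j'}$. Hoeffding's inequality gives \eqref{eq:ratio}. The equality of the parent weights gives $\norm{w^j-\bar w^j}_1=2\sum_{j'\notin\{j_1,j_2\}}w^{j'\to j}$, whence \eqref{eq:l1}.

The case $l=1$ of \eqref{eq:gap} is the definition of $\rho$. For $l\ge2$, condition on layer $l-2$. Then $X^{j'}$ is independent of $(X^{j_1},X^{j_2})$, and it equals $1$ with probability at most $\frac12$.
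\end{proof}

The argument for \eqref{eq:gap} also applies to the limit network, where both parents spike with probability $2\gamma_l\rho_o(S_j)$. Under Assumption~\ref{as:corr}, it follows that
\begin{equation}\label{eq:pos}
\delta_{j,j'}>0\quad\text{whenever }\rho(S_j)>0\text{ and }j'\notin\{j_1,j_2\}.
\end{equation}
Under Assumption~\ref{as:sparse} we have $|I|\ge4$ and $|\J_l|\ge2$ for all $l$, so $0<\kappa<\infty$.

\subsection{Proof of Proposition~\ref{prop:hidden}}

We use induction on the depth. Suppose that the members of $\mathcal A$ of depth less than $l$ are selected, with error at most $\epsilon=Ce^{-c\sqrt M}$. Let $j\in\mathcal A$ have depth $l$. Then $j\in J_l$, $\rho(S_j)>0$ and $\lambda_l\ge\sqrt{8\ln2}$.

For $j'\notin\{j_1,j_2\}$, the number $\hat\delta_{j,j'}$ is bounded below by a positive constant. If $l=1$, this follows from \eqref{eq:gap} and Assumption~\ref{as:corr}. If $l\ge2$, then \eqref{eq:gap} and Lemma~\ref{lem:couple} give $\hat\delta_{j,j'}\ge\gamma_l\rho(S_j)-L\epsilon$, which suffices for $M\ge C$. Now \eqref{eq:l1} with $u=1$ gives the bound on $w^j$.

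By Lemma~\ref{lem:couple}, for $M\ge C$ the rate of $j$ is at least $s_l+\sigma/2$ on some nature. So $j$ is selected, except with probability $2e^{-T\sigma^2/2}$. \qed

\subsection{Proof of Theorem~\ref{th:sncc}(ii) and (iii)}

\noindent\textbf{(ii).} Apply Proposition~\ref{prop:hidden} to $\mathcal A=\J_1\cup\dots\cup\J_L$. Let $q$ have margin $\Gamma_0>0$ in the limit network, and extend it by zero to $\hat J_L$. On the event of the proposition, Lemma~\ref{lem:couple} gives $\Gamma\ge\Gamma_0-Ce^{-c\sqrt M}\ge\Gamma_0/2$ for $M\ge C$. For $d\ge4\Gamma_0^{-2}\ln(2Q)$, apply part (i) conditionally on the hidden layers.
\medskip

\noindent\textbf{(iii).} Let $\rho^+$ denote the correlations of the padded layer. Given all other padded inputs, each one spikes with probability at most $\frac12$. So Assumption~\ref{as:corr} holds.

Let $\mathcal A$ consist of all hidden neurons of depth at most $L$ with $\rho^+(S_j)>0$. It contains the hidden parents of its members. Let $2\sigma$ be the least value of $\gamma_l\max_o\rho^+_o(S_j)$ on $\mathcal A$. For $d\ge C$ we have $1/T\le\sigma$, so Proposition~\ref{prop:hidden} applies. As in (ii), it is enough to find separating weights on the set $\mathcal A_L$ of members of depth $L$, with the limit rates $\bar x^j_o=\gamma_L\rho_o^+(S_j)$.

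Let $S\subset I$ satisfy $|S|\le2^L$ and $\rho(S)>0$. Complete it to $2^L$ elements with added neurons of rate $\frac12$. Any balanced binary tree on the resulting set is a member of $\mathcal A_L$, with limit rate $a\rho_o(S)$, where $a=\gamma_L2^{-2^L}$.

Now $\E_{\mu_o}P_k$ is a linear combination of the $\rho_o(S)$ with $|S|\le2^L$, and the sets with $\rho(S)=0$ contribute nothing. So there are $v^k\in\R^{\mathcal A_L}$ with $v^k\cdot\bar x_o=\E_{\mu_o}P_k$ for all $o$.

It remains to normalize. The set $S=\emptyset$ gives a neuron of constant rate $a$. Replacing one of its inputs by the neuron of rate $\frac14$ gives a neuron of constant rate $a/2$. Let $z$ equal $-1$ on the first, $2$ on the second, and $0$ elsewhere. Then $z\cdot\bar x_o=0$ for all $o$, and $\sum_jz_j=1$. Subtracting a multiple of $z$, we may assume that each $v^k$ has sum zero. For small $\tau>0$, the vectors $q^k=|\mathcal A_L|^{-1}\one+\tau v^k$ are probability vectors. They separate, because $(q^{k(o)}-q^k)\cdot\bar x_o=\tau\,\E_{\mu_o}(P_{k(o)}-P_k)>0$. \qed

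\subsection{Proof of Theorem~\ref{th:regime}(i)}

Put $\zeta=e^{-\kappa\sqrt M}$.
\medskip

\noindent\textbf{Hidden layers.} Suppose inductively that $\hat J_{l'}=\J_{l'}$ for all $l'<l$, with weight errors at most $\epsilon=C\zeta$. By Lemma~\ref{lem:couple}, $|\hat\delta_{j,j'}-\delta_{j,j'}|\le3L\epsilon$. Note that $\sqrt M\epsilon\to0$ as $M\to\infty$. We apply Lemma~\ref{lem:layer} with a small constant $u_0$, and distinguish two kinds of candidates $j\in J_l$.

If $\rho(S_j)>0$, then \eqref{eq:l1} gives
\[
\norm{w^j-\bar w^j}_1\le C\sum_{j'\notin\{j_1,j_2\}}e^{-\lambda_l\sqrt M\delta_{j,j'}}.
\]
This is at most $C\zeta$ if $j\in\J_l$. In all cases it tends to $0$ with $M$, by \eqref{eq:pos}. By Lemma~\ref{lem:couple}, the rates of $j$ are then arbitrarily close to $\gamma_l\rho_o(S_j)$ for large $M$.

If $\rho(S_j)=0$, then all $\delta_{j,j'}$ vanish. By \eqref{eq:ratio}, $w^j$ is within $C(u_0+\sqrt M\epsilon)$ of the uniform vector in $\ell^1$. By Assumption~\ref{as:sparse}, at most half of $\J_{l-1}$ spikes in a volley of the limit network. A neuron with uniform weights fed by these spikes is silent. Hence the rate of $j$ is at most $C(u_0+\sqrt M\epsilon)+L\epsilon$. This is below $s_l/2$ when $u_0$ is small and $M\ge C$.

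Together with Assumption~\ref{as:sparse}, the two cases show the following for $M\ge C$. The largest rate of $j$ is above $s_l+c$ if $j\in\J_l$, and below $s_l-c$ otherwise. By Hoeffding's inequality, $\hat J_l=\J_l$ except with probability $Ce^{-cT}$. This completes the induction.
\medskip

\noindent\textbf{Output layer.} Condition on such hidden layers. The cumulated gain $G^{j\to k}=\sum_{m\le N}g_m^{j\to k}$ is a sum of $NT$ independent terms bounded by $C/T$. By Assumption~\ref{as:bal} and Lemma~\ref{lem:couple}, its mean is
\[
N\brac{\chi_k(o)x^j_o}_{o\in\Obj}=N\big(\gamma_LD^{j\to k}+O(\zeta)\big).
\]
With probability at least $1-Ce^{-cTu^2}$, every $G^{j\to k}$ is within $u\sqrt N$ of its mean. Write $\eta=\lambda/\sqrt N$, where $\lambda>0$ is a constant. Then
\[
w^k_{N+1}=\softmax\big(\lambda\gamma_L\sqrt N\,(D^{j\to k})_{j\in\J_L}+\xi\big),\qquad\norm{\xi}_\infty\le C(u+\sqrt N\zeta).
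\]
The softmax is $2$-Lipschitz from $\ell^\infty$ to $\ell^1$, since its derivative in direction $\xi$ has entries $w_j(\xi_j-w\cdot\xi)$. For $\xi=0$, the right-hand side is within $Ce^{-c\sqrt N}$ of $\bar w^k$. This proves the stated bound.

Condition \eqref{eq:regime} forces $M\to\infty$, and $u=T^{-1/4}$ gives convergence in probability. If $T/\ln N\to\infty$, take $u=(\ln N/T)^{1/4}$. The failure probabilities are then summable in $N$, and the Borel--Cantelli lemma applies. \qed

\subsection{Proof of Theorem~\ref{th:regime}(ii)}

A neuron of $\J_1$ spikes with conditional probability at most $\frac12$. It is therefore silent throughout the selection phase, and pruned, with probability at least $2^{-T|\Obj|}$. So $T\to\infty$ is always necessary.

For the example, take $L=1$, $s_1=\frac1{16}$, seven independent inputs, and three natures $A,B,B'$. Under $A$, inputs $1,2,3$ have rates $\frac12,\frac12,\frac18$. Under $B$, inputs $4,5$ have rate $\frac12$. Under $B'$, inputs $6,7$ have rate $\frac12$. All other rates are zero. The classes are $k=\{A,B\}$ and $\{B'\}$.

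We denote a hidden neuron by its two inputs. The limit rates of $12$, $45$ and $67$ are $\frac18$ on one nature each. Those of $13$ and $23$ are at most $\frac1{32}$, and the others vanish. So $\J_1=\{12,45,67\}$, and Assumptions~\ref{as:corr} and~\ref{as:sparse} and binary correlations hold. The limit $\bar w^k$ equals $\frac12$ on $12$ and on $45$, and $\bar w^K$ is strongly feasible. On $\J_1$ we have $\delta_{12,3}=\frac7{96}$, while $\delta_{j,i}=\frac8{96}$ for every other non-parent $i$. Thus $\kappa=\frac7{96}\sqrt{8\ln7}$.

Suppose that convergence holds, so that $T\to\infty$. The gains are bounded, and the limit weights of both layers have zero entries. Hence $M\to\infty$ and $N\to\infty$. Put $\zeta=e^{-\kappa\sqrt M}$ and $y=w^{3\to12}$. By \eqref{eq:ratio} with $u=T^{-1/4}$, we have $y=\frac12\zeta(1+o_\Pb(1))$, and all other non-parent weights on $\J_1$ are $o_\Pb(\zeta)$.

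Up to $o_\Pb(\zeta)$, the spiking probability of neuron $12$ under $A$ is:
\begin{itemize}\setlength\itemsep{0pt}
\item $\frac12$ if inputs $1,2,3$ all spike, which has probability $\frac1{32}$;
\item $\frac12-y$ if $1$ and $2$ spike but not $3$, which has probability $\frac7{32}$;
\item $\frac y2$ if $3$ spikes with exactly one of $1,2$, which has probability $\frac1{16}$;
\item $0$ otherwise.
\end{itemize}
Therefore $x^{12}_A=\frac18-\frac3{16}y+o_\Pb(\zeta)=\frac18-\frac3{32}\zeta+o_\Pb(\zeta)$, whereas $x^{45}_B=\frac18+o_\Pb(\zeta)$. With probability tending to one, these two neurons are silent on the other natures. Since $\chi_k=\frac32$ on $k$, the computation made above for the output layer gives
\[
\ln\frac{w_{N+1}^{45\to k}}{w_{N+1}^{12\to k}}=\frac{\lambda\sqrt N}2\big(x^{45}_B-x^{12}_A\big)+o_\Pb(1)=\frac{3\lambda}{64}\sqrt N\zeta\,(1+o_\Pb(1))+o_\Pb(1).
\]
The left side tends to $0$ in probability, so $\sqrt N\zeta\to0$. The converse is part (i). \qed

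\subsection{Proof of Theorem~\ref{th:regime}(iii)}

A family $q$ is strongly feasible exactly when each class $k$ is the union of the $\Obj^j$ over the support of $q^k$. So the first statement implies the second, and the second implies the third.

Assume the third. Then $E^k=\{j\in\J_L:\Obj^j\subset k\}$ is nonempty, and its sets $\Obj^j$ cover $k$. It suffices to show that $E^k$ is the set of maximizers of $D^{j\to k}$. With the depression coefficients, $D^{j\to k}\le0$, with equality exactly on $E^k$. With the original coefficients and binary correlations of common value $\rho_0$, we have $D^{j\to k}\le\rho_0|\Obj^j\cap k|/|k|$, with equality on $E^k$. The $\Obj^j$ have equal sizes, so $E^k$ is again the set of maximizers.

Finally, in the example above, lower the rates of inputs $4$ and $5$ to $\frac25$. The set $\J_1$, the assumptions and the third statement are unchanged. With the original coefficients, $D^{12\to k}=\frac18>\frac2{25}=D^{45\to k}$. So $\bar w^k$ is concentrated on $12$, and neuron $k$ is silent on $B\in k$. \qed

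\section{Proofs of Section~\ref{sec:limits}}

\subsection{Proof of Proposition~\ref{prop:isolated}}

The natures are the pairs $(y,\pm)$ of a shape $y\in\mathbb Z/4$ and a color $\pm$. Split the inputs into six groups of $2^L$ neurons, one group for each shape and each color. In a volley of $(y,\pm)$, one of the two groups $y$ and $\pm$ is chosen by a fair coin. Its neurons spike independently with probability $\frac12$, and all other inputs are silent.

For small thresholds, $\J_l$ consists of all neurons of depth $l$ whose feature set lies within one group. Each nature activates a third of them. Assumptions~\ref{as:corr} and~\ref{as:sparse} follow.

Let $K=\mathbb Z/4$ and $A_k=\{(k,+),(k+1,-)\}$. In task $k$, the output neurons $k,k+1,k+2,k+3$ have the respective classes
\[
A_k,\qquad A_{k+1},\qquad\{(k+2,+),(k+3,+)\},\qquad\{(k+3,-),(k,-)\}.
\]

\noindent\textbf{Each task can be solved.} By symmetry, consider task $0$. Choose one neuron of $\J_L$ in each group. Its limit rate is a common constant on the natures that use the group, and zero on the others. The table gives weights on these six neurons, multiplied by $12$, and the resulting output rates, up to a common factor. The largest rate in each column is that of the correct class.
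\[
\begin{array}{c|cccc|cc||cccccccc}
k&0&1&2&3&+&-&0+&0-&1+&1-&2+&2-&3+&3-\\\hline
0&5&6&0&0&0&1&\mathbf5&6&6&\mathbf7&0&1&0&1\\
1&0&6&5&0&1&0&1&0&\mathbf7&6&6&\mathbf5&1&0\\
2&0&0&4&4&4&0&4&0&4&0&\mathbf8&4&\mathbf8&4\\
3&4&0&0&4&0&4&4&\mathbf8&0&4&0&4&4&\mathbf8
\end{array}
\]

\noindent\textbf{No isolated rule solves all four.} Run the four tasks with the same natures, hidden layers, presynaptic spikes and seed. This is possible because none of these depends on the task. Neuron $k$ has class $A_k$ in both tasks $k-1$ and $k$, so it ends with the same weights in both.

Rates are affine in the input law. Hence, whatever the hidden layers are, the rate of neuron $k$ with these weights has the form $\alpha_k(y)+\beta_k(\pm)$. If task $k$ is separated, then neuron $k+1$ beats neuron $k$ on $(k+1,+)$ and loses to it on $(k+1,-)$. Subtracting the two inequalities gives
\[
\beta_{k+1}(+)-\beta_{k+1}(-)>\beta_k(+)-\beta_k(-).
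\]
This cannot hold for all $k\in\mathbb Z/4$. On every sample path some task fails, so the four failure probabilities sum to at least $1$. \qed

\subsection{Proof of Theorem~\ref{th:time}}

\noindent\textbf{(i).} Let $\mathsf T_d$ be the Chebyshev polynomial of degree $d$, and put
\[
P(s)=\mathsf T_d\Big(\frac{1+\Gamma_0-2s}{1-\Gamma_0}\Big),\qquad\phi(z)=\int_z^1(s-z)P(s)^2\,ds .
\]
Then $\phi$ is convex and nonincreasing on $[-1,1]$, $\phi(1)=0$, and $-\phi'$ is a polynomial of degree $2d+1$. The Bernstein polynomials of that degree form a basis, so $\phi=\phi_h$ for some admissible $h$.

On $[\Gamma_0,1]$ we have $|P|\le1$, so $\phi(\Gamma)\le\phi(\Gamma_0)\le\frac12$. On $[0,\Gamma_0/2]$, the argument $y$ of $\mathsf T_d$ is at least $1+\Gamma_0$. There,
\[
\mathsf T_d(y)\ge\tfrac12\big(y+\sqrt{y^2-1}\big)^d\ge\tfrac12\big(1+\sqrt{\Gamma_0}\big)^d\ge\tfrac12\,2^{d\sqrt{\Gamma_0}}\ge\frac{5Q}{2\Gamma_0}.
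\]
Hence $\phi(0)\ge\frac{\Gamma_0^2}8\cdot\frac{25Q^2}{4\Gamma_0^2}>\frac Q2\ge Q\phi(\Gamma)$. Apply Proposition~\ref{prop:duel} with $\theta=0$.
\medskip

\noindent\textbf{(ii).} Let $n=T+1$, and consider the two multisets
\[
\mathcal U=\Big\{\tfrac15\big(1-\cos\tfrac{2i\pi}n\big)\Big\}_{0\le i<n},\qquad
\mathcal V=\Big\{\tfrac15\big(1-\cos\tfrac{(2i+1)\pi}n\big)\Big\}_{0\le i<n}.
\]
The mean of a trigonometric polynomial of degree less than $n$ over $n$ equally spaced angles is its constant term. So $\mathcal U$ and $\mathcal V$ have the same moments up to order $T$. Both lie in $[0,\frac25]$. Also $\min\mathcal U=0$, and $\epsilon:=\min\mathcal V=\frac15(1-\cos\frac\pi n)$ lies in $[\frac2{5n^2},\frac15]$.

There are three inputs, and each nature has rates $(p,1,0)$ for some $p$. The values of $p$ in the two classes are:
\[
\text{problem I:}\quad\tfrac12+\mathcal U\ \text{ and }\ \tfrac{1+\epsilon}2-\mathcal V;\qquad\qquad
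\text{problem II:}\quad\tfrac12+\mathcal V\ \text{ and }\ \tfrac{1+\epsilon}2-\mathcal U .
\]
The weights $(1,0,0)$ and $(0,\tau,1-\tau)$ give the rate difference $p-\tau$. With $\tau=\frac12-\frac\epsilon4$ in problem I and $\tau=\frac12+\frac{3\epsilon}4$ in problem II, the margin is $\epsilon/4\ge1/(10n^2)$.

For any weights, the rate difference is affine in $p$. To separate both problems, it would have to be negative at $\frac{1-\epsilon}2$, positive at $\frac12$ and negative at $\frac{1+\epsilon}2$. This is impossible.

Given the class, an input train with $v$ spikes of the first neuron has probability equal to the mean of $p^v(1-p)^{T-v}$ over that class. By the equality of moments, this is the same in both problems. So the training data, and hence the final weights, have the same law in both. The two success probabilities therefore sum to at most $1$. \qed

\subsection{Proof of Proposition~\ref{prop:blind}}

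Let $I$ consist of three disjoint sets $I_1,I_2,I_3$ of size $p$ and one silent neuron. The natures are the triples $(i_1,i_2,i_3)\in I_1\times I_2\times I_3$. Under such a nature, exactly these three inputs spike in every volley.

Fix a task. For each $(i_1,i_2)\in I_1\times I_2$ and each class $k$, use one hidden neuron; this takes $2p^2\le n$ neurons. Give it weight $\frac14$ on $i_1$ and on $i_2$, weight $\frac1{4p}$ on each $i_3$ such that $(i_1,i_2,i_3)\in k$, and the remaining weight on the silent input. Its weighted input exceeds $\frac12$ exactly on the natures $(i_1,i_2,i_3)\in k$. Connect output neuron $k$ uniformly to its $p^2$ hidden neurons. Its rate is then positive exactly on $k$, so these weights separate.

Now condition on a hidden layer trained independently of the task. It defines $p^3$ vectors $x_o$ in dimension at most $n$. A task that can be separated is cut out of these vectors by a homogeneous half-space. Such half-spaces have VC-dimension at most $n$. By Sauer's lemma \citep{sauer}, a family of VC-dimension at most $n$ cuts out at most $(m+1)^n$ subsets of $m$ points. So at most $(p^3+1)^n$ tasks can be separated. Average over the tasks and over the hidden layer. The bound tends to $0$ because $n=O(p^2)$. \qed

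\end{document}
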